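\documentclass[10pt]{article}

\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\LL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Lower bounds for the index of free boundary minimal surfaces\\ in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Morse index of a free boundary minimal surface in a domain of the four-dimensional Euclidean space is bounded from below in terms of the mean curvature of the boundary of the domain. The estimate does not involve the genus and holds for orientable and non-orientable surfaces alike. In the unit four-ball it shows that the index bounds the length of every boundary curve, and that the index and the number of boundary curves bound the area and the total normal curvature linearly. For stable surfaces in mean convex domains it becomes a sharp inequality, in which equality forces the surface to be a flat disk. In a ball of any dimension we bound the index of an orientable surface from below by the area and by the number of boundary curves, with an explicit loss in the genus. As an application we improve the Medvedev--Morozov lower bounds for the index of Fraser--Sargent surfaces.
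\end{abstract}

\section{Introduction}

\subsection{Overview and main results}

Let $\Omega\subset\E^n$ be a smooth domain and $\Sigma$ a compact connected surface with boundary components $\Gamma_1,\ldots,\Gamma_b$, $b\geqslant1$. A smooth immersion $u\colon(\Sigma,\partial\Sigma)\to(\overline\Omega,\partial\Omega)$ defines a \textit{free boundary minimal surface} (\textit{FBMS}) if its mean curvature vanishes and its outward conormal is the outward normal of $\partial\Omega$. Branch points are not allowed. The \textit{index} $\Ind(\Sigma)$ is the number of negative eigenvalues of the second variation of area, the boundary being free to move on $\partial\Omega$.

To classify FBMS by their index, one first has to know which geometric quantities the index controls. We address this question in codimension at least two. Let us recall the relevant results.

\medskip

1) \textit{Codimension one.} Sargent~\cite{Sar} and Ambrozio--Carlotto--Sharp~\cite{ACS} bounded the index of an orientable FBMS in a strictly convex domain of $\E^3$ from below by a linear function of the genus and of $b$. Their test functions are built from harmonic one-forms and the unit normal field. By the arguments of Chen--Fraser--Pang~\cite{CFP} and Ambrozio~\cite{Amb}, a two-sided stable FBMS in a domain of $\E^3$ with boundary mean curvature $H>0$ satisfies $\int_{\partial\Sigma}H\leqslant2\pi$.

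\medskip

2) \textit{Higher codimension.} General upper bounds are due to Lima~\cite{Lim} and Medvedev~\cite{Med}. Fraser~\cite{Fra1,Fra2} obtained lower bounds by means of holomorphic sections, and Fraser and Schoen~\cite{FS} showed that a non-flat FBMS in the unit ball $\B^n$ has index at least $n$. These lower bounds grow neither with the area nor with $b$. One can also average the second variation over the fields $fa^\bot$, where $f$ is a function and $a$ is a constant vector. Together with the Steklov eigenvalue estimates of~\cite{Has} this bounds the area in terms of the index and the genus, with non-sharp constants.

\medskip

3) \textit{Examples in $\B^4$.} The critical M\"obius band has index five~\cite{Med}. For the Fraser--Sargent surfaces $IFS_{k,l}\subset\B^4$, where $k>l>0$ are coprime, Medvedev and Morozov~\cite{MM} derived the lower bounds $2k-1$ for odd $k$ and $k-1$ for even $k$. Their argument uses separation of variables and an inequality checked numerically.

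\medskip

Our main result is a lower bound for all FBMS in $\E^4$ in which the genus does not appear. Denote by $H$ the sum of the principal curvatures of $\partial\Omega$, so that $H=3$ for $\B^4$, and by $K^\bot$ the normal curvature of $\Sigma$.

\begin{theorem}\label{th:main}
Let $\Sigma$ be an FBMS in a smooth domain $\Omega\subset\E^4$, orientable or not and of any genus. Then
\begin{equation}\label{eq:main1}
\int_{\partial\Sigma}H\,dL+\left|\int_\Sigma K^\bot dA\right|\leqslant 4\pi\Ind(\Sigma)+2\pi b
\end{equation}
and
\begin{equation}\label{eq:main2}
\sum_{j=1}^b\left(\left\lceil\frac1{2\pi}\int_{\Gamma_j}H\,dL\right\rceil-1\right)\leqslant2\Ind(\Sigma).
\end{equation}
\end{theorem}

Let $\ell_j$ be the length of $\Gamma_j$. In the unit ball the divergence theorem gives $\sum_j\ell_j=2\Area(\Sigma)$, and every summand in~\eqref{eq:main2} is non-negative. Hence we have the following

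\begin{corollary}\label{cor:ball}
Every FBMS $\Sigma$ in $\B^4$ satisfies
$$
\Area(\Sigma)+\frac16\left|\int_\Sigma K^\bot dA\right|\leqslant\frac{2\pi}3\Ind(\Sigma)+\frac\pi3\,b
\qquad\text{and}\qquad
\max_j\ell_j\leqslant\frac{2\pi}3\bigl(2\Ind(\Sigma)+1\bigr).
$$
\end{corollary}

In particular, a sequence of FBMS in $\B^4$ with bounded index and bounded $b$ has a subsequence converging as varifolds, even if the genus is unbounded.

For stable surfaces, i.e. those of index zero, Theorem~\ref{th:main} is sharp. It extends the inequality recalled in~1) to codimension two, with the same constant.

\begin{theorem}\label{th:stable}
Let $\Sigma$ be a stable FBMS in a smooth domain of $\E^4$ with $H>0$. Then
$$
\int_{\Gamma_j}H\,dL\leqslant2\pi,\qquad j=1,\ldots,b.
$$
If equality holds for some $j$, then $\Sigma$ is a totally geodesic disk.
\end{theorem}

Equality is attained by the disk $\B^2\times\{0\}$ in the cylinder $\B^2\times\E^2$.

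Our next result holds in every codimension. It involves the genus, but it also controls $b$.

\begin{theorem}\label{th:anycodim}
Let $\Sigma$ be an orientable FBMS of genus $\gamma$ in $\B^n$, $n\geqslant3$. Then
$$
\Ind(\Sigma)+(n-3)(\gamma-1)\geqslant\sum_{j=1}^b\max\left\{1,\ \frac{(n-1)\ell_j}{2\pi}-n+2\right\}
\geqslant\max\left\{b,\ \frac{\Area(\Sigma)}\pi\right\}.
$$
\end{theorem}

Both inequalities are equalities for the equatorial disk, whose index is $n-2$. For $n=4$ the theorem gives $b\leqslant\Ind(\Sigma)+\gamma-1$. Combining this with Corollary~\ref{cor:ball}, we see that a bound on either of the two topological invariants suffices for the index to control the area.

\begin{corollary}\label{cor:min}
Every orientable FBMS $\Sigma$ of genus $\gamma$ in $\B^4$ satisfies
$$
\Area(\Sigma)\leqslant\pi\Ind(\Sigma)+\frac\pi3\min\{\gamma-1,\,b\}.
$$
\end{corollary}

Finally, the general estimates improve on~\cite[Corollary~1.3]{MM}, without any use of a computer.

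\begin{corollary}\label{cor:fs}
For coprime $k>l>0$ one has $\Ind(IFS_{k,l})\geqslant5k-2$ if $k$ is odd, and $\Ind(IFS_{k,l})>(5k-2)/4$ if $k$ is even.
\end{corollary}

\subsection{Discussion and open problems}

1) \textit{On the proofs.} Testing the complexified second variation on holomorphic sections goes back to Micallef~\cite{Mic} and Micallef--Moore~\cite{MiMo}, and to Fraser~\cite{Fra1} for free boundaries. The test fields behind Theorem~\ref{th:main} come from the two line bundles defined by the Gauss map in $\E^4$. For compactly supported sections on an oriented surface, the sum of their second variations was computed by Li, Wu and Zhou~\cite[Lemma~3.1]{LWZ} in their proof that complete oriented stable minimal surfaces in $\E^4$ are holomorphic. Carlotto, Li and Wang~\cite{CLW} use a Clifford-algebraic identity to study closed surfaces of low index in $\mathbb S^4$. The proof of Theorem~\ref{th:anycodim} starts from the comparison of area and energy in~\cite{EM,Lim}.

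We add two ingredients. First, we do not impose a pointwise boundary condition on holomorphic sections. We restrict their Fourier modes along each boundary curve, in a frame adapted to the boundary term of the second variation, and count the resulting sections on a closed surface. In $\E^4$ the genus cancels from this count. Secondly, we use both orientations of $\Sigma$ at once. This doubles the lower bound and covers non-orientable surfaces.

\medskip

2) \textit{Order of growth.} The area of $IFS_{k,l}$ is comparable to $k$, and its index is less than $16k$ by~\cite[Theorem~1.5]{MM}. So the linear dependence on the index in Corollary~\ref{cor:ball} cannot be improved. We do not claim that the constant $2\pi/3$ is optimal.

\medskip

3) \textit{What remains open.} We do not prove that the index alone bounds the area in $\B^4$. Our results show what a counterexample would have to look like. Along a sequence with bounded index and area tending to infinity, $b$ tends to infinity, and so does $\gamma$ if the surfaces are orientable. Moreover, by~\eqref{eq:main2} the boundary curves longer than $2\pi/3$ have bounded total length. We also do not know whether the index bounds the genus in $\B^4$, or whether Corollary~\ref{cor:ball} has an analog in $\B^5$.

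\subsection{Plan of the paper}

Conventions are fixed in \S\ref{sec:def}. In \S\ref{sec:rr} we count holomorphic sections with restricted boundary modes. The variations used in $\E^4$ are constructed in \S\ref{sec:spin}, and Theorems~\ref{th:main} and~\ref{th:stable} are proved in \S\ref{sec:main}. Theorem~\ref{th:anycodim} and Corollary~\ref{cor:fs} are proved in \S\ref{sec:ball}.

\section{Notation and definitions}\label{sec:def}

\begin{itemize}
\item $K$ is the Gauss curvature of $\Sigma$ and $\eta$ is the outward unit conormal. On an oriented surface $\tau$ is the positively oriented unit tangent of the boundary, and a prime denotes the derivative along $\tau$.

\item $\II$ is the second fundamental form of $\partial\Omega$, positive for a ball, and $H=\tr\II$. By the free boundary condition the geodesic curvature of $\partial\Sigma$ is $k_g=\II(\tau,\tau)$.

\item $v\cdot w$ is the complex bilinear extension of the Euclidean product. Hermitian products are denoted by $(-,-)$ and are linear in the first argument.

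\item $N_\CC\Sigma$ is the complexified normal bundle. The Simons operator is $\mathcal B(X)=\sum_{i,j}(b_{ij}\cdot X)\,b_{ij}$, where $b_{ij}$ is the second fundamental form of $\Sigma$ in an orthonormal frame. The Gauss equation gives $\tr\mathcal B=-2K$.

\item The Hermitian extension of the second variation of area is
$$
Q(X)=\int_\Sigma\bigl(|\nabla^\bot X|^2-(\mathcal BX,X)\bigr)\,dA-\int_{\partial\Sigma}\II(X,\overline X)\,dL,\qquad X\in C^\infty(N_\CC\Sigma).
$$
Its index over $\CC$ equals $\Ind(\Sigma)$.

\item Holomorphic sections are always smooth up to the boundary. A Hermitian holomorphic line bundle $\LL$ carries its Chern connection. Its curvature is the function $\kappa=-\Delta\log|f|$, where $f$ is a local holomorphic frame. A holomorphic section $h$ satisfies
\begin{equation}\label{eq:bochner}
\Delta h=-\kappa h,\qquad \tfrac12\Delta|h|^2=|\nabla h|^2-\kappa|h|^2,\qquad \tfrac12\partial_\eta|h|^2=\Im(\nabla_\tau h,h).
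\end{equation}

\item If $e$ is a nowhere vanishing section of $\LL$ along the boundary, then $\deg(\LL,e)$ is the algebraic number of zeros of a generic extension of $e$ to the surface. If $|e|=1$, then
\begin{equation}\label{eq:degree}
2\pi\deg(\LL,e)=\int_\Sigma\kappa\,dA+\int_{\partial\Sigma}\Im(\nabla_\tau e,e)\,dL.
\end{equation}
\end{itemize}

All our index bounds are obtained from the following standard observation.

\begin{claim}\label{cl:count}
Let $W$ be a complex vector space and let $X_1,\ldots,X_r\colon W\to C^\infty(N_\CC\Sigma)$ be linear maps such that $\sum_aQ(X_a(h))<0$ for all $h\ne0$. Then $\dim W\leqslant r\Ind(\Sigma)$.
\end{claim}

\begin{proof}
Otherwise there is $h\neq0$ such that each $X_a(h)$ is $L^2$-orthogonal to all eigensections of $Q$ with negative eigenvalue. Then $Q(X_a(h))\geqslant0$ for every $a$, a contradiction.
\end{proof}

\section{Holomorphic sections with restricted boundary modes}\label{sec:rr}

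\begin{proposition}\label{pr:rr}
Let $M$ be a compact connected Riemann surface of genus $\gamma$ with non-empty boundary. Let $E\to M$ be a holomorphic vector bundle of rank $r$ which has a holomorphic frame on a collar of $\partial M$. Let $e_1,\ldots,e_r$ be any smooth frame of $E|_{\partial M}$. Then there is a space $W$ of holomorphic sections of $E$ with
$$
\dim W\geqslant\deg(\det E,e_1\wedge\ldots\wedge e_r)+r(1-\gamma)
$$
and with the following property. If $h\in W\setminus\{0\}$ and $h=\sum_\alpha F_\alpha e_\alpha$ on a component $\Gamma$ of $\partial M$, then $h|_\Gamma\not\equiv0$ and
\begin{equation}\label{eq:modes}
\int_\Gamma\Im\bigl(F_\alpha'\overline{F_\alpha}\bigr)\,dL\leqslant0,\qquad\alpha=1,\ldots,r.
\end{equation}
\end{proposition}

\begin{proof}
Identify a collar of each component $\Gamma$ conformally with an annulus $\{\rho<|w|\leqslant1\}$, so that $\Gamma=\{|w|=1\}$. Attach the cap $\{|w|\geqslant1\}\cup\{\infty\}$ along $\Gamma$. This gives a closed Riemann surface $\widehat M$ of genus $\gamma$.

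We write frames as rows. Let $f$ be the holomorphic frame on the collar. Then $e=fG$ on $\Gamma$ for a smooth loop $G$ in $GL_r(\CC)$. By the Birkhoff factorization theorem~\cite[Theorem~8.1.2]{PS},
$$
G=G_+\Lambda G_-,
$$
where $\Lambda$ is a diagonal matrix of integer powers of $w$, and $G_+$, $G_-$ are the smooth boundary values of holomorphic $GL_r(\CC)$-valued maps on the unit disk and on the cap respectively. The frame $\hat f=fG_+\Lambda$ is holomorphic on the collar. Extend $E$ to a holomorphic bundle $\widehat E\to\widehat M$ by declaring $\hat f$ to be a holomorphic frame over the union of the collar and the cap.

The frame $e=\hat fG_-$ extends over the cap, so $\deg\widehat E=\deg(\det E,e_1\wedge\ldots\wedge e_r)$. Let $W$ consist of the restrictions to $M$ of the holomorphic sections of $\widehat E$. The dimension bound is the Riemann--Roch inequality. A non-zero holomorphic section of $\widehat E$ has isolated zeros, so it does not vanish identically on $\Gamma$.

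Finally, let $h=\hat f\widehat F$ over the cap, where $\widehat F$ is a holomorphic column. Then the column $F=G_-^{-1}\widehat F$ is holomorphic on the cap as well. Hence $F_\alpha=\sum_{m\leqslant0}c_mw^m$ on $\Gamma$. The integral in~\eqref{eq:modes} does not depend on the parametrization of $\Gamma$ and equals $2\pi\sum_{m\leqslant0}m|c_m|^2\leqslant0$.
\end{proof}

\section{Test variations in $\E^4$}\label{sec:spin}

\subsection{The two line bundles}

In this subsection $\Sigma$ is oriented. We use the classical splitting of the Gauss map in $\E^4$, see~\cite{HO} or~\cite[\S2]{LWZ}.

For $v,w\in\CC^2$ put $\varepsilon(v,w)=v_1w_2-v_2w_1$ and $\mathsf jv=(-\bar v_2,\bar v_1)$. Identify $\CC^4$ isometrically with $\CC^2\otimes\CC^2$ so that the bilinear Euclidean product is $\varepsilon\otimes\varepsilon$ and complex conjugation is $\mathsf j\otimes\mathsf j$. The isotropic vectors are then the decomposable tensors.

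In a conformal coordinate $z$ the vector $u_z$ is holomorphic, isotropic and nowhere zero. So locally $u_z=s\otimes t$ with holomorphic nowhere vanishing $s$ and $t$. The lines $S_1=\CC s$ and $S_2=\CC t$ define global holomorphic subbundles of $\Sigma\times\CC^2$, and $T^{1,0}\Sigma=S_1\otimes S_2$. Put
$$
\LL_1=S_1^*,\qquad\LL_2=S_2^*.
$$
A generic linear functional on $\CC^2$ restricts to a holomorphic section of $\LL_i$ without zeros on $\partial\Sigma$. Hence Proposition~\ref{pr:rr} applies to $\LL_i$.

The curvatures of $\LL_1$ and $\LL_2$ are the non-negative functions $\kappa_1=\Delta\log|s|$ and $\kappa_2=\Delta\log|t|$. The complexified normal bundle is the orthogonal sum of two isotropic lines,
\begin{equation}\label{eq:split}
N_\CC\Sigma=\mathcal N\oplus\overline{\mathcal N},\qquad\mathcal N=S_1^\bot\otimes S_2,\qquad\overline{\mathcal N}=S_1\otimes S_2^\bot.
\end{equation}
By the Leibniz rule the derivative of a section of $\mathcal N$ has no component in $\overline{\mathcal N}$. Thus~\eqref{eq:split} is $\nabla^\bot$-parallel, and $\nabla^\bot|_{\mathcal N}$ is the tensor product of the projected connections on $S_1^\bot$ and $S_2$. The form $\varepsilon$ identifies $S_1^\bot$ with $\LL_1$, preserving metrics and connections. Therefore $\mathcal N=\LL_1\otimes S_2$, and
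\begin{equation}\label{eq:curv}
\kappa_1+\kappa_2=-K,\qquad\kappa_1-\kappa_2=K^\bot.
\end{equation}
The second equality fixes our sign convention for $K^\bot$.

Reversing the orientation of $\Sigma$ replaces $s,t$ by $\mathsf js,\mathsf jt$. So it replaces $S_i$ by $S_i^\bot$ and leaves $\kappa_i$ unchanged. In particular, $K^\bot$ is a well-defined function on a non-orientable surface too.

Let $P$ be the orthogonal projection of $\CC^2$ onto $S_2$, let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\CC^2$, and put
$$
\xi_a=P\mathbf e_a=\frac{\bar t_a}{|t|^2}\,t,\qquad a=1,2.
$$
These sections of $S_2$ are metrically dual to holomorphic sections of $\LL_2$. They satisfy
\begin{equation}\label{eq:xi}
\sum_a|\xi_a|^2=1,\qquad\sum_a(\nabla\xi_a,\xi_a)=0,\qquad\sum_a|\nabla\xi_a|^2=\kappa_2.
\end{equation}
Indeed, $\nabla\xi_a=P(dP)\mathbf e_a$, so the first two identities follow from $\tr P=1$ and $P(dP)P=0$. For the third one, rotate $\CC^2$ so that $t=(1,g)$, where $g$ vanishes at the given point. At that point both sides equal $|\nabla g|^2$.

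\subsection{Using both orientations}

Now let $\Sigma$ be arbitrary and let $\widetilde\Sigma$ be its orientation double cover. If $\Sigma$ is orientable, then $\widetilde\Sigma$ consists of two oppositely oriented copies of $\Sigma$. The bundles $\LL_i$ and the sections $\xi_a$ are defined on $\widetilde\Sigma$.

For a holomorphic section $h$ of $\LL_1\to\widetilde\Sigma$ put $\sigma_a=h\otimes\xi_a$. Define two sections of $N_\CC\Sigma$, depending linearly on $h$, by
$$
X_a(h)(x)=\sigma_a(x_+)+\sigma_a(x_-),\qquad a=1,2,
$$
where $x_\pm\in\widetilde\Sigma$ are the two points over $x\in\Sigma$. Put $\mu=\frac12(H-k_g)$ along the boundary.

\begin{proposition}\label{pr:trace}
For every holomorphic section $h$ of $\LL_1\to\widetilde\Sigma$ we have
\begin{equation}\label{eq:trace}
Q(X_1(h))+Q(X_2(h))=q(h):=\int_{\partial\widetilde\Sigma}\bigl(\Im(\nabla_\tau h,h)-\mu|h|^2\bigr)\,dL.
\end{equation}
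The same holds for $\LL_2$, with the roles of the two factors of $\CC^2\otimes\CC^2$ exchanged.
\end{proposition}

\begin{proof}
We first check that the cross terms between $x_+$ and $x_-$ cancel. Since $S_i(x_-)=S_i(x_+)^\bot$, the two summands of $X_a$ lie in different summands of the parallel orthogonal splitting~\eqref{eq:split}. So $|\nabla^\bot X_a|^2$ has no cross terms.

Next, let $t$ be a unit vector spanning $S_2(x_+)$. Then
$$
\sigma_a(x_+)=(\mathbf e_a,t)\,n_+,\qquad\sigma_a(x_-)=(\mathbf e_a,\mathsf jt)\,n_-,
$$
where the normal vectors $n_\pm$ do not depend on $a$. For any endomorphism $R$ of the normal space at $x$ we get
$$
\sum_a\bigl(R\sigma_a(x_+),\sigma_a(x_-)\bigr)=(Rn_+,n_-)\sum_a(\mathbf e_a,t)\overline{(\mathbf e_a,\mathsf jt)}=(Rn_+,n_-)\,(\mathsf jt,t)=0.
$$
This applies to $\mathcal B$ and to the restriction of $\II$ to the normal space. Hence the left hand side of~\eqref{eq:trace} is the sum of the second variations of $\sigma_1$ and $\sigma_2$ on $\widetilde\Sigma$.

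If $R$ is a real symmetric operator on a Euclidean plane and $\sigma$ is an isotropic vector, then $(R\sigma,\sigma)=\frac12\tr R\,|\sigma|^2$. We have $\tr\mathcal B=-2K$, and the trace of $\II$ over the normal plane is $H-k_g$. Therefore
$$
\sum_a(\mathcal B\sigma_a,\sigma_a)=-K|h|^2,\qquad\sum_a\II(\sigma_a,\bar\sigma_a)=\mu|h|^2.
$$
By~\eqref{eq:xi}, \eqref{eq:curv} and~\eqref{eq:bochner} the interior integrand equals
$$
|\nabla h|^2+\kappa_2|h|^2+K|h|^2=|\nabla h|^2-\kappa_1|h|^2=\tfrac12\Delta|h|^2.
$$
The divergence theorem and the last identity in~\eqref{eq:bochner} give~\eqref{eq:trace}.
\end{proof}

\section{Index bounds in $\E^4$}\label{sec:main}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M$ be a connected component of $\widetilde\Sigma$, of genus $\gamma_M$ and with $b_M$ boundary components. Let $\Gamma$ be one of them and let $\ell$ be its length. Take any unit section of $\LL_i|_\Gamma$. Multiplying it by a function with values in the unit circle changes $\Im(\nabla_\tau e,e)$ by an arbitrary smooth function with integral in $2\pi\Z$. So there is a unit section $e_i$ of $\LL_i|_\Gamma$ such that
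\begin{equation}\label{eq:frame}
\Im(\nabla_\tau e_i,e_i)-\mu=\frac{p_i(\Gamma)}\ell,\qquad\text{with a constant }p_i(\Gamma)\in[-2\pi,0).
\end{equation}

Let $W_i(M)$ be the space given by Proposition~\ref{pr:rr} for $\LL_i|_M$ and the boundary frame $e_i$. We extend its elements by zero to $\widetilde\Sigma\setminus M$. If $h\in W_i(M)$ is non-zero and $h=Fe_i$ on $\partial M$, then by~\eqref{eq:modes}
\begin{equation}\label{eq:negative}
q(h)=\sum_{\Gamma\subset\partial M}\int_\Gamma\left(\Im(F'\overline F)+\frac{p_i(\Gamma)}\ell|F|^2\right)dL<0.
\end{equation}
Also $\dim W_i(M)\geqslant d_i(M):=\deg(\LL_i|_M,e_i)+1-\gamma_M$. Apply Proposition~\ref{pr:trace} and Claim~\ref{cl:count} to the direct sum of the spaces $W_i(M)$ over the components of $\widetilde\Sigma$. We obtain
\begin{equation}\label{eq:di}
\sum_Md_i(M)\leqslant2\Ind(\Sigma),\qquad i=1,2.
\end{equation}

It remains to compute $d_i(M)$. By~\eqref{eq:degree} and~\eqref{eq:frame},
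\begin{equation}\label{eq:degi}
2\pi\deg(\LL_i|_M,e_i)=\int_M\kappa_i\,dA+\int_{\partial M}\mu\,dL+\sum_\Gamma p_i(\Gamma).
\end{equation}
Below the upper sign corresponds to $i=1$ and the lower one to $i=2$. By~\eqref{eq:curv} and the Gauss--Bonnet theorem,
$$
\int_M\kappa_i\,dA+\int_{\partial M}\mu\,dL=-\pi\chi(M)+\frac12\int_{\partial M}H\,dL\pm\frac12\int_MK^\bot dA.
$$
Since $2\pi(1-\gamma_M)=\pi\chi(M)+\pi b_M$, the Euler characteristic cancels:
\begin{equation}\label{eq:dformula}
2\pi d_i(M)=\frac12\int_{\partial M}H\,dL\pm\frac12\int_MK^\bot dA+\sum_{\Gamma\subset\partial M}\bigl(p_i(\Gamma)+\pi\bigr).
\end{equation}
The boundary of $\widetilde\Sigma$ consists of two copies of each $\Gamma_j$, and $p_i(\Gamma)+\pi\geqslant-\pi$. Summing~\eqref{eq:dformula} over $M$ and using~\eqref{eq:di}, we get
$$
\int_{\partial\Sigma}H\,dL\pm\int_\Sigma K^\bot dA-2\pi b\leqslant4\pi\Ind(\Sigma)
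$$
for both signs. This is~\eqref{eq:main1}.

To prove~\eqref{eq:main2}, add the two identities~\eqref{eq:dformula}:
\begin{equation}\label{eq:m}
d_1(M)+d_2(M)=\sum_{\Gamma\subset\partial M}m(\Gamma),\qquad
m(\Gamma):=1+\frac1{2\pi}\left(\int_\Gamma H\,dL+p_1(\Gamma)+p_2(\Gamma)\right).
\end{equation}
We claim that each $m(\Gamma)$ is an integer. The unit section $\omega=(\eta-i\tau)/\sqrt2$ of $T^{1,0}M|_\Gamma$ satisfies $\nabla_\tau\omega=ik_g\omega$. Pair it with the section $e_1\otimes e_2$ of $\LL_1\otimes\LL_2=(T^{1,0}M)^*$. The result is a function of modulus one whose argument has derivative $k_g+2\mu+(p_1+p_2)/\ell=H+(p_1+p_2)/\ell$. Its winding number is $m(\Gamma)-1$, which proves the claim.

Since $p_1+p_2\geqslant-4\pi$, it follows that
\begin{equation}\label{eq:mbound}
m(\Gamma)\geqslant\left\lceil\frac1{2\pi}\int_\Gamma H\,dL\right\rceil-1.
\end{equation}
By~\eqref{eq:di} and~\eqref{eq:m}, the sum of $m(\Gamma)$ over all components of $\partial\widetilde\Sigma$ is at most $4\Ind(\Sigma)$. Each $\Gamma_j$ occurs twice in this sum, so~\eqref{eq:main2} follows.
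\end{proof}

\subsection{Stable surfaces}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Fix a component $M$ of $\widetilde\Sigma$ and keep the notation of the previous proof. By stability and Proposition~\ref{pr:trace} we have $q\geqslant0$ on all holomorphic sections of $\LL_1$ and $\LL_2$. Hence $W_i(M)=0$ and $d_i(M)\leqslant0$. Since $H>0$, inequality~\eqref{eq:mbound} gives $m(\Gamma)\geqslant0$. By~\eqref{eq:m} all the numbers $m(\Gamma)$ and $d_i(M)$ vanish. Now~\eqref{eq:mbound} gives $\int_\Gamma H\,dL\leqslant2\pi$ for every $\Gamma$.

Suppose that equality holds for a component $\Gamma_0\subset\partial M$. Then $m(\Gamma_0)=0$ forces $p_1(\Gamma_0)=p_2(\Gamma_0)=-2\pi$. On $\Gamma_0$ multiply both $e_i$ by a function of modulus one which winds once with constant speed. For the new frames $p_i(\Gamma_0)=0$ and $d_i(M)=1$, that is,
\begin{equation}\label{eq:newdeg}
\deg(\LL_i|_M,e_i)=\gamma_M,\qquad i=1,2.
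\end{equation}

Proposition~\ref{pr:rr} now provides a non-zero holomorphic section $h$ of $\LL_1|_M$. In the expression~\eqref{eq:negative} for $q(h)$ the contribution of $\Gamma_0$ is non-positive, and that of any other component is negative. Since $q(h)\geqslant0$, we conclude that $\partial M=\Gamma_0$ and $q(h)=0$. If $\Sigma$ were non-orientable, then $M=\widetilde\Sigma$ would have at least two boundary components. So $\Sigma$ is orientable, $b=1$, and we identify $M$ with $\Sigma$.

Since $Q\geqslant0$ and $q(h)=0$, both fields $\sigma_a=h\otimes\xi_a$ lie in the kernel of $Q$. The $\mathcal N$-component of the Jacobi equation reads $\Delta\sigma_a=K\sigma_a$. On the other hand, $\Delta h=-\kappa_1h$ and $\Delta\xi_a=-\kappa_2\xi_a$ by~\eqref{eq:bochner}. Let $v_1,v_2$ be a positive orthonormal frame. Then $\nabla_{v_2}h=i\nabla_{v_1}h$ and $\nabla_{v_2}\xi_a=-i\nabla_{v_1}\xi_a$, so
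$$
\Delta\sigma_a=K\sigma_a+4\nabla_{v_1}h\otimes\nabla_{v_1}\xi_a.
$$
In view of~\eqref{eq:xi} this gives $\kappa_2|\nabla h|^2\equiv0$. Both factors are real analytic in the interior of $\Sigma$. Hence either $\kappa_2\equiv0$, or $h$ is parallel and $\kappa_1\equiv0$.

The rest of the argument is symmetric in the two bundles, so assume $\kappa_2\equiv0$. Then $S_2$ is a constant line and $\LL_2$ has a parallel unit section. The inequality $q\geqslant0$ for this section reads $\int_{\partial\Sigma}\mu\,dL\leqslant0$. By~\eqref{eq:degi} and~\eqref{eq:newdeg},
$$
2\pi\gamma_M=\int_\Sigma\kappa_i\,dA+\int_{\partial\Sigma}\mu\,dL,\qquad i=1,2.
$$
The case $i=2$ gives $\gamma_M=0$ and $\int_{\partial\Sigma}\mu\,dL=0$. The case $i=1$ then gives $\kappa_1\equiv0$. Thus $\Sigma$ is a disk with $K\equiv0$, and so it is totally geodesic.
\end{proof}

\section{Index bounds in $\B^n$}\label{sec:ball}

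\subsection{Proof of Theorem~\ref{th:anycodim}}

Let $\Sigma$ be an oriented FBMS in $\B^n$, so that $\eta=u$ on $\partial\Sigma$.

\begin{proposition}\label{pr:energy}
Let $V\colon\Sigma\to\CC^n$ be a smooth map such that $V_{\bar z}\in\CC u_z$ on $\Sigma$ and $V\cdot u=0$ on $\partial\Sigma$. Then
$$
Q(V^\bot)\leqslant\int_{\partial\Sigma}\bigl(\Im(V',V)-|V|^2\bigr)\,dL.
$$
\end{proposition}

\begin{proof}
In a conformal coordinate $z=x+iy$ the energy density of a map $v$ is $2|v_z|^2$ and its area density is $2(|v_z|^4-|v_z\cdot v_z|^2)^{1/2}$. Consider a variation of $u$ which keeps $\partial\Sigma$ on the sphere, with real velocity $Y$. The second variation of energy is $\int_\Sigma|\nabla Y|^2dA-\int_{\partial\Sigma}|Y|^2dL$, and the second variation of area is $Q(Y^\bot)$. Expanding the square root and using $u_z\cdot u_z=0$, we obtain the formula of~\cite{EM,Lim}:
$$
Q(Y^\bot)=\int_\Sigma|\nabla Y|^2dA-\int_{\partial\Sigma}|Y|^2dL-8\int_\Sigma\frac{|Y_z\cdot u_z|^2}{|u_z|^2}\,dx\,dy.
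$$
Adding these identities for the real and imaginary parts of $V$ gives
$$
Q(V^\bot)=\int_\Sigma|\nabla V|^2dA-\int_{\partial\Sigma}|V|^2dL-4\int_\Sigma\frac{|V_z\cdot u_z|^2+|V_{\bar z}\cdot u_{\bar z}|^2}{|u_z|^2}\,dx\,dy.
$$
By the Stokes theorem,
$$
\int_\Sigma|\nabla V|^2dA=4\int_\Sigma|V_{\bar z}|^2dx\,dy+\int_{\partial\Sigma}\Im(V',V)\,dL.
$$
Since $V_{\bar z}\in\CC u_z$, we have $|V_{\bar z}\cdot u_{\bar z}|^2=|V_{\bar z}|^2|u_z|^2$. So the terms containing $V_{\bar z}$ cancel, and the remaining interior term is non-positive.
\end{proof}

Parallel transport in $T\mathbb S^{n-1}$ around $\Gamma_j$ is an element of $SO(n-1)$. We can therefore write its eigenvalues as $e^{-i\theta_\alpha}$, $\alpha=1,\ldots,n-1$, with $|\theta_\alpha|\leqslant\pi$ and $\sum_\alpha\theta_\alpha=0$.

\begin{claim}\label{cl:hol}
We have $|\theta_\alpha|<\ell_j$ for all $\alpha$.
\end{claim}

\begin{proof}
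There is a real parallel unit field $v$ along $\Gamma_j$ whose initial and final values make the angle $|\theta_\alpha|$. As a curve in the unit sphere it satisfies $v'=-(v\cdot\tau)u$. Hence $|\theta_\alpha|\leqslant\int_{\Gamma_j}|v\cdot\tau|\,dL\leqslant\ell_j$. Equality in the last step forces $v=\pm\tau$, in which case $v$ is periodic and $\theta_\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:anycodim}]
Consider the holomorphic bundle $E=(\Sigma\times\CC^n)/T^{1,0}\Sigma$ of rank $n-1$. A generic complex hyperplane of $\CC^n$ is transversal to $T^{1,0}\Sigma$ along $\partial\Sigma$, so $E$ has a holomorphic frame near the boundary. Along $\partial\Sigma$ the line $T^{1,0}\Sigma=\CC(\eta-i\tau)$ is transversal to $T\mathbb S^{n-1}\otimes\CC$. Extend the latter to a smooth complement of $T^{1,0}\Sigma$ over $\Sigma$, and identify $E$ with this complement. Holomorphic sections of $E$ then become maps $V$ satisfying the hypotheses of Proposition~\ref{pr:energy}.

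Parametrize $\Gamma_j$ by arclength $s\in[0,\ell_j]$. Let $v_\alpha(s)$ be a parallel unitary frame of $T\mathbb S^{n-1}\otimes\CC$ with $v_\alpha(\ell_j)=e^{-i\theta_\alpha}v_\alpha(0)$. Let $\varphi_\alpha$ be the largest element of $\theta_\alpha+2\pi\Z$ which is less than $\ell_j$. Then the sections
$$
e_\alpha=e^{i\varphi_\alpha s/\ell_j}v_\alpha
$$
form a smooth unitary frame of $E|_{\Gamma_j}$. We have $\varphi_\alpha\geqslant\ell_j-2\pi$ by definition and $\varphi_\alpha\geqslant\theta_\alpha$ by Claim~\ref{cl:hol}. So the integer $w_j=\frac1{2\pi}\sum_\alpha\varphi_\alpha$ satisfies
\begin{equation}\label{eq:w}
w_j\geqslant\max\left\{0,\ (n-1)\left(\frac{\ell_j}{2\pi}-1\right)\right\}.
\end{equation}

Let $W$ be the space given by Proposition~\ref{pr:rr} for these frames. Let $V\in W$ be non-zero, and write $V=\sum_\alpha F_\alpha e_\alpha$ on $\Gamma_j$. Since $v_\alpha'$ is proportional to $u$, we get from~\eqref{eq:modes} that
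$$
\int_{\Gamma_j}\bigl(\Im(V',V)-|V|^2\bigr)\,dL=\sum_\alpha\int_{\Gamma_j}\left(\Im\bigl(F_\alpha'\overline{F_\alpha}\bigr)+\Bigl(\frac{\varphi_\alpha}{\ell_j}-1\Bigr)|F_\alpha|^2\right)dL<0.
$$
By Proposition~\ref{pr:energy} and Claim~\ref{cl:count} it follows that $\Ind(\Sigma)\geqslant\dim W$.

The determinant of $\CC^n$ identifies $\det E$ with $(T^{1,0}\Sigma)^*$. Along $\Gamma_j$ we have
$$
\det(e_1,\ldots,e_{n-1},\eta-i\tau)=e^{2\pi iw_js/\ell_j}\det(v_1,\ldots,v_{n-1},\eta),
$$
and the last determinant is a non-zero constant. By the Poincar\'e--Hopf theorem $\deg(T^{1,0}\Sigma,\eta-i\tau)=\chi(\Sigma)$. Hence $\deg(\det E,e_1\wedge\ldots\wedge e_{n-1})=-\chi(\Sigma)+\sum_jw_j$, and
$$
\Ind(\Sigma)\geqslant2\gamma-2+b+\sum_jw_j+(n-1)(1-\gamma)=\sum_j(1+w_j)-(n-3)(\gamma-1).
$$
Together with~\eqref{eq:w} this is the first inequality of the theorem. The second one follows from $\sum_j\ell_j=2\Area(\Sigma)$ and the elementary inequality $\max\{1,(n-1)x-n+2\}\geqslant\max\{1,x\}$.
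\end{proof}

\subsection{Fraser--Sargent surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:fs}]
Recall from~\cite{MM} that $IFS_{k,l}$ is parametrized by
$$
\frac1r\bigl(k\sinh(lt)\,e^{il\theta},\ l\cosh(kt)\,e^{ik\theta}\bigr)\in\CC^2=\E^4,\qquad|t|\leqslant T,\quad\theta\in\mathbb R/2\pi\Z.
$$
Here $k\tanh kT=l\coth lT$, and $r$ is chosen so that the boundary lies on the unit sphere. For odd $k$ this is an annulus. For even $k$ one takes the quotient by $(t,\theta)\mapsto(-t,\theta+\pi)$, which is a M\"obius band.

At $t=T$ we have $u_t=k\tanh(kT)\,u$. By conformality each boundary curve has length $\ell=2\pi k\tanh kT$. Note that $kT\tanh kT=lT\coth lT>1$. If $\tanh kT\leqslant5/6$, then $kT>6/5$. This is impossible, because $e^{12/5}>11$ means that $\tanh(6/5)>5/6$. Therefore $\ell>5\pi k/3$.

For odd $k$, Theorem~\ref{th:anycodim} with $n=4$, $\gamma=0$ and $b=2$ gives
$$
\Ind(IFS_{k,l})\geqslant1+2\left(\frac{3\ell}{2\pi}-2\right)>5k-3.
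$$
For even $k$, inequality~\eqref{eq:main1} with $b=1$ gives $4\pi\Ind(IFS_{k,l})\geqslant3\ell-2\pi>(5k-2)\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25} (2015).

\bibitem{ACS} L.~Ambrozio, A.~Carlotto, B.~Sharp, \emph{Index estimates for free boundary minimal hypersurfaces}, Math. Ann. \textbf{370} (2018).

\bibitem{CLW} A.~Carlotto, Y.~Li, Z.~Wang, \emph{Morse index characterization of the Veronese projective plane}, arXiv:2610.35820.

\bibitem{CFP} J.~Chen, A.~Fraser, C.~Pang, \emph{Minimal immersions of compact bordered Riemann surfaces with free boundary}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{EM} N.~Ejiri, M.~Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008).

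\bibitem{Fra1} A.~Fraser, \emph{On the free boundary variational problem for minimal disks}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{Fra2} A.~Fraser, \emph{Index estimates for minimal surfaces and $k$-convexity}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{FS} A.~Fraser, R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016).

\bibitem{Has} A.~Hassannezhad, \emph{Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem}, J. Funct. Anal. \textbf{261} (2011).

\bibitem{HO} D.~Hoffman, R.~Osserman, \emph{The Gauss map of surfaces in $\mathbb R^3$ and $\mathbb R^4$}, Proc. London Math. Soc. \textbf{50} (1985).

\bibitem{LWZ} Y.~Li, Y.~Wu, J.~Zhou, \emph{Complete stable minimal surfaces in $\mathbb R^4$ are holomorphic}, arXiv:2612.21105.

\bibitem{Lim} V.~Lima, \emph{Bounds for the Morse index of free boundary minimal surfaces}, Asian J. Math. \textbf{26} (2022).

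\bibitem{Med} V.~Medvedev, \emph{On the index of the critical M\"obius band in $\mathbb B^4$}, arXiv:2112.04883.

\bibitem{MM} V.~Medvedev, E.~Morozov, \emph{On the index of Fraser--Sargent-type minimal surfaces}, arXiv:2204.07972.

\bibitem{Mic} M.~Micallef, \emph{Stable minimal surfaces in Euclidean space}, J. Differential Geom. \textbf{19} (1984).

\bibitem{MiMo} M.~Micallef, J.~D.~Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. \textbf{127} (1988).

\bibitem{PS} A.~Pressley, G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Sar} P.~Sargent, \emph{Index bounds for free boundary minimal surfaces of convex bodies}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\end{thebibliography}

\end{document}
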